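\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\DCAT}{\mathsf{D}}
\newcommand{\KCAT}{\mathsf{K}}
\newcommand{\DQCOH}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\QCOH}{\mathsf{QCoh}}
\newcommand{\REP}{\mathsf{Rep}}
\newcommand{\RDERF}{\mathsf{R}}
\newcommand{\LDERF}{\mathsf{L}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Sums, products and compact generation]{Sums, products and the failure of compact generation for algebraic stacks}
\author{Claude}
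\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-compact and quasi-separated algebraic stack having a geometric point of positive characteristic whose stabilizer contains $\mathbb{G}_a$. By a theorem of Hall, Neeman and Rydh, $\mathsf{D}_{\mathrm{qc}}(X)$ is not compactly generated, and neither is $\mathsf{D}(\mathsf{QCoh}(X))$ when $X$ has affine diagonal or is noetherian and affine-pointed. We deduce both statements from one observation: for a certain sequence of periodic complexes of representations of $\mathbb{G}_a$, the product modulo the direct sum has zero differential.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an algebraic group over a field of characteristic $p>0$. A question of Ben-Zvi asks whether the unbounded derived category of its representations has a set of compact generators. Neeman showed that for $G=\Ga$ it does not \cite[Rem.~4.2]{Nee14}. Hall, Neeman and Rydh then proved that one copy of $\Ga$, in one stabilizer, obstructs compact generation for an entire algebraic stack.

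Following them, we call an algebraic stack $X$ \emph{poorly stabilized} if it has a geometric point of positive characteristic whose stabilizer contains $\Ga$ (see also Remark~\ref{R:poor}). We call $X$ \emph{affine-pointed} if all morphisms from spectra of fields to $X$ are affine. Two derived categories are attached to $X$. One is the derived category $\DCAT(\QCOH(X))$ of quasi-coherent sheaves. The other is the category $\DQCOH(X)$ of complexes of lisse-\'etale $\mathcal{O}_X$-modules whose cohomology is quasi-coherent. The purpose of this article is to give a short proof of the first main theorem of \cite{HNR}, which concerns both.

\begin{theorem}[{\cite[Thm.~1.1]{HNR}}]\label{T:main}
Suppose that $X$ is a poorly stabilized, quasi-compact and quasi-separated algebraic stack. Then
\begin{enumerate}
\item\label{T:main:qc} $\DQCOH(X)$ is not compactly generated; and
\item\label{T:main:ab} neither is $\DCAT(\QCOH(X))$, provided that $X$ either has affine diagonal or is noetherian and affine-pointed.
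\end{enumerate}
\end{theorem}

The original proof pulls a compact object back to $B\Ga$ and shows that $B\Ga$ has no non-zero compact objects \cite[Prop.~3.1]{HNR}. For this one shows that compact objects are perfect, and uses the equivalence $\DCAT^+(\QCOH)\simeq\DQCOH^+$ to represent them by bounded complexes of finite-dimensional representations. A change-of-rings argument then gives a contradiction. Part \eqref{T:main:ab} also calls for a left adjoint to the derived direct image $\DCAT(\QCOH(B\Ga))\to\DCAT(\QCOH(X))$.

None of these steps occurs below. Compact objects stay on $X$, and the only structural fact that we use about them is that they are bounded above.

\subsection*{Sums and products}
The Hasse derivative of order $p^n$ on $k[t]$ gives a periodic complex $L_n=(\cdots\to k[t]\to k[t])$, whose cohomology lies in degree $0$. Its differentials kill the polynomials of degree less than $p^n$. An element of the product $\prod_n L_n$, formed among representations of $\Ga$, is a sequence of polynomials of bounded degree. Hence
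\[
\textstyle \prod_n L_n\big/\bigoplus_n L_n \quad\text{has zero differential.}
\]
Now push these complexes forward to $X$. A compact object has no non-zero maps of very negative degree to the $L_n$, and one deduces the same for their sum, their product and the quotient. But $k[t]$ splits off the quotient in every degree $\leq 0$. So the direct image of $k[t]$ receives no non-zero map from any compact object.

\subsection*{Earlier work}
The use of products to obstruct compact generation is due to Krause and Neeman. Krause showed that if a locally noetherian Grothendieck category has a compactly generated derived category, then products of acyclic complexes of injectives are acyclic \cite[\S4]{Kra05}. Neeman found that derived products of representations of $\Ga$ can have unbounded cohomology, using infinite tensor products of injective resolutions \cite{Nee11}. The operators that we use generate the subalgebras $k[x_n]/(x_n^p)$ of \cite{Nee11} and \cite[\S3]{HNR}. From \cite{HNR} we also take the morphism $B\Ga\to X$, the device of a sum of shifts that is also a product, and the treatment of injective modules in Lemma~\ref{L:point}.

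What appears to be new is the use of the quotient displayed above, together with Proposition~\ref{P:vanishing}, which applies on $X$ itself and to both derived categories.

For classifying stacks of algebraic groups, the converse of \eqref{T:main:qc} was proved by Hall and Rydh \cite[Thm.~A]{HR15}. For noetherian stacks with affine stabilizers and separated diagonal, Stefanich has strengthened \eqref{T:main:qc} to a failure of dualizability \cite{Ste25}. His argument takes \cite[Prop.~3.1]{HNR} as an input. We do not revisit the results of \cite{HNR} on the functor $\DCAT(\QCOH(X))\to\DQCOH(X)$.

\section{Preliminaries}

An object $C$ of a triangulated category with coproducts is \emph{compact} if $\Hom(C,-)$ preserves coproducts. In a compactly generated category, every non-zero object receives a non-zero map from a compact one.

We write $\KCAT$ for homotopy categories of complexes, $\tau$ for canonical truncation and $\sigma$ for brutal truncation. For every complex $M$, the telescope sequence
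\begin{equation}\label{E:telescope}
0\to\bigoplus_{s\geq 0}\sigma^{\geq -s}M\xrightarrow{1-\mathrm{shift}}\bigoplus_{s\geq 0}\sigma^{\geq -s}M\to M\to 0
\end{equation}
is split exact in each degree, so it gives a triangle in the homotopy category.

Let $f\colon Y\to X$ be a representable, quasi-compact and quasi-separated morphism of algebraic stacks. We use the following standard properties of the lisse-\'etale derived direct image \cite[\S1.3 and Thm.~2.6]{HR17}. It restricts to a functor
\[
\RDERF f_*\colon\DQCOH(Y)\to\DQCOH(X),
\]
which preserves coproducts, is right adjoint to $\LDERF f^*$, and is compatible with composition. In particular, $f_*$ and the $\RDERF^if_*$ preserve quasi-coherent sheaves and their direct sums. A quasi-coherent sheaf $N$ is \emph{$f_*$-acyclic} if $\RDERF^if_*N=0$ for all $i>0$. If $f$ is affine, then every $N$ is $f_*$-acyclic.

\begin{lemma}\label{L:bounded}
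Let $X$ be an algebraic stack. A compact object $C$ of $\DQCOH(X)$ or of $\DCAT(\QCOH(X))$ has bounded above cohomology.
\end{lemma}

\begin{proof}
The truncation maps define a chain map $C\to\bigoplus_{n\geq 0}\tau^{\geq n}C$, because the sum is finite in each degree. By compactness, some component $C\to\tau^{\geq n}C$ vanishes in the derived category. This component is an isomorphism on cohomology in degrees $\geq n$.
\end{proof}

\begin{lemma}\label{L:acyclic}
Let $f\colon Y\to X$ be as above and let $M$ be a complex of $f_*$-acyclic quasi-coherent sheaves. Then $f_*M\to\RDERF f_*M$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $M$ bounded below, this is Leray's acyclicity lemma \cite[Tag 015E]{Stacks}. Both sides are exact functors $\KCAT(\QCOH(Y))\to\DQCOH(X)$ that preserve coproducts, so the general case follows from \eqref{E:telescope}.
\end{proof}

The next lemma is needed only for Theorem~\ref{T:main}\eqref{T:main:ab}.

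\begin{lemma}\label{L:point}
Let $X$ be a quasi-compact algebraic stack that has affine diagonal or is noetherian and affine-pointed. Let $x\colon\spec k\to X$ be a geometric point and let $C\in\DCAT(\QCOH(X))$. Then the functor
\[
W\mapsto\Hom_{\DCAT(\QCOH(X))}(C,x_*W),
\]
defined on complexes of $k$-vector spaces, preserves products.
\end{lemma}

\begin{proof}
Choose a smooth surjection $q\colon\spec A\to X$. As $k$ is algebraically closed, $x$ lifts to $\spec A$. This makes $W$ a complex of $A$-modules, with $x_*W=q_*W$.

Under either hypothesis $X$ is affine-pointed. So if $A\to K$ is a homomorphism to a field, then $\spec K$ is affine over both $\spec A$ and $X$, and every $K$-vector space is $q_*$-acyclic. This applies to the terms of $W$.

Injective $A$-modules are also $q_*$-acyclic (cf.\ \cite[App.~C]{HNR} and \cite[Tag 09TL]{Stacks}). If $X$ has affine diagonal, this holds because $q$ is affine. Otherwise $A$ is noetherian. An injective module is then a direct sum of injective hulls $E=E(A/\fp)$, and each $E$ is the union of the $A_\fp$-modules $E_r=(0:_E\fp^r)$ \cite[Thms.~18.4 and 18.5]{Mat}. Each $E_r$ is a finite extension of $\kappa(\fp)$-vector spaces, so it is acyclic. Direct sums of acyclic modules are acyclic, and the exact sequence $0\to\bigoplus E_r\to\bigoplus E_r\to E\to 0$ proves the claim.

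Now choose a quasi-isomorphism $W\to J$ to a K-injective complex of injective $A$-modules \cite[Tag 079P]{Stacks}. By Lemma~\ref{L:acyclic}, $q_*W\to q_*J$ is a quasi-isomorphism. The complex $q_*J$ is K-injective, since $q_*$ has the exact left adjoint $q^*$. Hence, naturally in $W$,
\begin{align*}
\Hom_{\DCAT(\QCOH(X))}(C,x_*W)&\cong\Hom_{\KCAT(\QCOH(X))}(C,q_*J)\\
&\cong\Hom_{\KCAT(A)}(q^*C,J)\cong\Hom_{\DCAT(A)}(q^*C,W).
\end{align*}
Products in $\DCAT(A)$ are computed termwise, so the lemma follows.
\end{proof}

\section{The case of the additive group}\label{S:Ga}

In this section $k$ is a field of characteristic $p>0$. We identify $\QCOH(B_k\Ga)$ with the category $\REP(\Ga)$ of representations of $\Ga$ over $k$. Let $I=k[t]$ be the regular representation, on which $\Ga$ acts by translation. The presentation $\pi\colon\spec k\to B_k\Ga$ is affine, and $\pi_*W=I\otimes_kW$.

For $n\geq 0$ and $f\in I$, let $\partial_nf$ be the coefficient of $u^{p^n}$ in $f(t+u)$. Translations commute with each other, so $\partial_n\colon I\to I$ is a map of representations. If $j=\sum_i j_ip^i$ with $0\leq j_i<p$, then $(t+u)^j=\prod_i(t^{p^i}+u^{p^i})^{j_i}$. Therefore
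\[
\partial_n t^j=j_n\,t^{j-p^n}.
\]
It follows that $\partial_n^p=0$ and that $I$ is a free module over $k[\partial_n]/(\partial_n^p)$, with basis the monomials $t^j$ having $j_n=p-1$. Thus the complex
\[
L_n=\bigl(\cdots\xrightarrow{\partial_n^{p-1}}I\xrightarrow{\partial_n}I\xrightarrow{\partial_n^{p-1}}I\xrightarrow{\partial_n}I\bigr),
\]
placed in degrees $\leq 0$, has cohomology only in degree $0$.

\begin{proposition}\label{P:vanishing}
Let $h$ be a homological functor from $\KCAT(\REP(\Ga))$ to abelian groups that preserves coproducts, and write $h^i(M)=h(M[i])$. Assume that
\begin{itemize}
\item[(i)] the functor $W\mapsto h(I\otimes_kW)$, defined on complexes of $k$-vector spaces, preserves products; and
\item[(ii)] there is an integer $a$ such that $h^i(L_n)=0$ for all $i\leq a$ and all $n\geq 0$.
\end{itemize}
Then $h(I)=0$.
\end{proposition}

\begin{proof}
Let $S$ be the sum and $P$ the product of the $L_n$ in the category of complexes of representations. Put $\Sigma=\bigoplus_{n\geq 0}k$ and $\Pi=\prod_{n\geq 0}k$. In each degree $\leq 0$, the term of $S$ is $I\otimes_k\Sigma$. The term of $P$ is $I\otimes_k\Pi$, because the right adjoint $\pi_*$ preserves products.

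An element of $I\otimes_k\Pi$ is a sequence $(f_n)$ of polynomials of bounded degree, and for such a sequence $\partial_nf_n=0$ when $n$ is large. So the differential of $P$ takes values in $S$, and
\begin{equation}\label{E:quotient}
P/S=\bigoplus_{j\geq 0}\bigl(I\otimes_k(\Pi/\Sigma)\bigr)[j].
\end{equation}
The inclusion $\Sigma\subseteq\Pi$ of vector spaces splits, so $S\to P\to P/S$ extends to a triangle in $\KCAT(\REP(\Ga))$.

We claim that for every $i$ the projections induce an isomorphism
\begin{equation}\label{E:product}
h^i(P)\cong\prod_nh^i(L_n).
\end{equation}
Write $M$ for any one of the complexes $P$ and $L_n$, and consider the triangles
\begin{equation}\label{E:brutal}
\sigma^{\geq -s+1}M\to\sigma^{\geq -s}M\to M^{-s}[s]\to(\sigma^{\geq -s+1}M)[1].
\end{equation}
By (i), the five lemma and induction on $s$, we have $h^i(\sigma^{\geq -s}P)\cong\prod_nh^i(\sigma^{\geq -s}L_n)$ for all $i$ and all $s\geq 0$. It remains to remove the truncations.

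The complex $\bigoplus_{i\in\mathbb{Z}}k[i]$ is also the product of the $k[i]$. By (i), and because $h$ preserves coproducts, the inclusion $\bigoplus_ih^i(I)\to\prod_ih^i(I)$ is bijective. So there is an integer $b$ such that, for $i\geq b$, the functor $h^i$ vanishes on $I$. It then vanishes on each $M^{-s}$, which is a direct sum of copies of $I$. Consequently the first map in \eqref{E:brutal} induces an isomorphism on $h^i$ whenever $s>b-i$. By \eqref{E:telescope}, we have $h^i(M)=\colim_sh^i(\sigma^{\geq -s}M)$. Hence $h^i(M)=h^i(\sigma^{\geq -s}M)$ for $s\geq\max(0,b-i)$. This bound is independent of $M$, which proves \eqref{E:product}.

By (ii) and \eqref{E:product}, both $h^i(S)$ and $h^i(P)$ vanish for $i\leq a$. Therefore $h^{-j}(P/S)=0$ for all large $j$. Since $\Pi/\Sigma\neq 0$, the complex $I[j]$ is a direct summand of \eqref{E:quotient}. We conclude that $h(I)=h^{-j}(I[j])=0$.
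\end{proof}

\section{The general case}

We now apply Proposition~\ref{P:vanishing} to maps out of a compact object on $X$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $x\colon\spec k\to X$ be a geometric point of positive characteristic whose stabilizer contains $\Ga$. This subgroup gives a factorization of $x$ as
\[
\spec k\xrightarrow{\pi}B_k\Ga\xrightarrow{\phi}X.
\]
The morphism $\phi$ is representable, as it is injective on stabilizers. It is quasi-compact and quasi-separated, since $B_k\Ga$ has these properties and $X$ is quasi-separated. Define a category $\ct$ and a functor $F\colon\KCAT(\REP(\Ga))\to\ct$ by
\begin{align*}
\ct&=\DQCOH(X), & F(M)&=\RDERF\phi_*M &&\text{in case \eqref{T:main:qc}},\\
\ct&=\DCAT(\QCOH(X)), & F(M)&=\phi_*M\ \text{ (termwise)} &&\text{in case \eqref{T:main:ab}}.
\end{align*}
In both cases $F$ is exact and preserves coproducts. Also $F(I)\neq 0$, because its cohomology in degree $0$ is the sheaf $x_*k$, whose global sections are $k$. It therefore suffices to prove that $\Hom_\ct(C,F(I))=0$ for every compact $C\in\ct$.

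The functor $h=\Hom_\ct(C,F(-))$ is homological and preserves coproducts. We check the two hypotheses of Proposition~\ref{P:vanishing}.

For (i), in case \eqref{T:main:qc} we have $I\otimes_kW\simeq\RDERF\pi_*W$ by Lemma~\ref{L:acyclic}. Hence $h(I\otimes_kW)\cong\Hom_{\DCAT(k)}(\LDERF x^*C,W)$, which preserves products in $W$. In case \eqref{T:main:ab} we have $F(I\otimes_kW)=x_*W$, and (i) is Lemma~\ref{L:point}.

For (ii), recall that $C$ is bounded above (Lemma~\ref{L:bounded}). So it is enough to show that no $F(L_n)$ has cohomology in negative degrees. This holds for $\RDERF\phi_*L_n$, because $L_n$ is quasi-isomorphic to a sheaf in degree $0$. In case \eqref{T:main:ab} the morphism $x$ is affine, so $\RDERF\phi_*I\simeq\RDERF x_*k\simeq x_*k$. Thus $I$ is $\phi_*$-acyclic, and $\phi_*L_n\simeq\RDERF\phi_*L_n$ by Lemma~\ref{L:acyclic}.

Proposition~\ref{P:vanishing} now gives $\Hom_\ct(C,F(I))=h(I)=0$.
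\end{proof}

\begin{remark}\label{R:poor}
In \cite{HNR} the condition on the stabilizer $G$ is also stated in an equivalent form: $G^0_{\mathrm{red}}$ is not semi-abelian. It is classical that such a $G$ contains $\Ga$. Indeed, by Chevalley's theorem \cite[Thm.~1.1]{Con02}, $G^0_{\mathrm{red}}$ is an extension of an abelian variety by a smooth connected affine group $H$, and $H$ is not a torus. The unipotent part of a Borel subgroup of $H$ is then non-trivial, and it has a filtration by subgroups with successive quotients $\Ga$ \cite[10.6, 10.9 and 11.5]{Bor91}.
\end{remark}

\begin{thebibliography}{HNR19}

\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer, 1991.

\bibitem[Con02]{Con02}
B.~Conrad, \emph{A modern proof of Chevalley's theorem on algebraic groups}, J. Ramanujan Math. Soc. \textbf{17} (2002), 1--18.

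\bibitem[HNR19]{HNR}
J.~Hall, A.~Neeman and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019), 1087--1111. Statements and numbering are cited from arXiv:1405.1888, version dated December 3, 2015.

\bibitem[HR15]{HR15}
J.~Hall and D.~Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

\bibitem[HR17]{HR17}
J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017), 2318--2367.

\bibitem[Kra05]{Kra05}
H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

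\bibitem[Nee11]{Nee11}
A.~Neeman, \emph{Non-left-complete derived categories}, Math. Res. Lett. \textbf{18} (2011), 827--832.

\bibitem[Nee14]{Nee14}
A.~Neeman, \emph{The homotopy category of injectives}, Algebra Number Theory \textbf{8} (2014), 429--456.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ste25]{Ste25}
G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks}, preprint, 2025, arXiv:2509.14231.

\end{thebibliography}

\end{document}
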